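\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\oG}{{}^\circ G}
\newcommand{\og}{{}^\circ\mathfrak g}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

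\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A uniform proof of the Li--Sun vanishing theorem]
{Low degree cohomologies: a uniform proof of the Li--Sun vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no case analysis, of the theorem of Li and Sun
that representations induced with a dominant parameter have no cohomology in
low degrees. We then deduce their description of the low degree cohomologies
of congruence groups, with a correction for disconnected real groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomologies of induced representations}

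Throughout, $G$ is a real reductive group in the sense of Li and Sun
\cite{LS}. Thus $G$ has finitely many components, its Lie algebra $\fg$ is
reductive, and the analytic subgroup attached to $[\fg,\fg]$ is closed and has
finite center. Gothic letters denote real Lie algebras unless they are
introduced as complex ones, and $G^0$ is the identity component of $G$.

Write $r_G$ for the least $i$ such that
\[
  \oH^i_\ct(G;F\otimes\pi)\neq 0
\]
for some irreducible finite-dimensional representation $F$ and some
infinite-dimensional irreducible unitary representation $\pi$ of $G$. If there
is no such $i$, then $r_G=\infty$. Clearly $r_G\geq 1$.

Consider a parabolic subalgebra $\fp$ of $\fg$, its normalizer $P$ in $G$, the
unipotent radical $N$ of $P$, and the quotient $L=P/N$. We identify $\fl$ with
a Levi factor of $\fp$. Given a Cartan subalgebra of $\fl$, we write
$\Delta(\fn)$ for the set of its roots in $\fn_\C$.

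\begin{dfn}\label{dominant}
A character $\nu:L\to\R^\times_+$ is \emph{dominant} if its differential, also
written $\nu$, satisfies $\la\nu,\alpha^\vee\ra\geq0$ for all
$\alpha\in\Delta(\fn)$.
\end{dfn}

The choice of Cartan subalgebra does not matter, since any two become
conjugate under inner automorphisms of $\fl_\C$, and these fix $\nu$. Our main
purpose is to give a simple proof of the following result
\cite[Theorem 1.4]{LS}. Induction is smooth and normalized.

\begin{thm}[Li--Sun]\label{local}
Assume that $P\neq G$ and that $\nu$ is dominant. Let $\sigma$ be an
irreducible unitarizable Casselman--Wallach representation of $L$, and let $F$
be an irreducible finite-dimensional representation of $G$. Then
\[
  \oH^k_\ct(G;F\otimes\Ind_P^G(\nu\otimes\sigma))=0
  \qquad\text{for all }k<r_G.
\]
\end{thm}

Let $\fg=\fk\oplus\fs$ be a Cartan decomposition, with involution $\theta$.
For \emph{any} parabolic subalgebra $\fq$ of $\fg_\C$, put
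\begin{equation}\label{defd}
  d(\fq):=\dim\bigl(\fs_\C/(\fq\cap\fs_\C)\bigr).
\end{equation}
The proof has two steps. A nonzero class of degree $k$ gives a parabolic
subalgebra $\fq$, usually not $\theta$-stable, with $0<d(\fq)\leq k$
(Section \ref{secproof}). Borel's fixed point theorem then shows that
$d(\fq)>0$ implies $d(\fq)\geq r_G$ (Section \ref{secpar}).

\begin{remarks}
(a) The only earlier proof of Theorem \ref{local} known to us is the one in
\cite[Sections 5 and 6]{LS}. It establishes $k\geq\frac12\dim\fn$ and compares
this bound with tables covering all noncompact simple real Lie algebras. The
bound is too weak for the split forms of types $A_n$, $D_n$, $E_6$ and $E_7$.
These require an argument in the Langlands dual Lie algebra and an inspection
of parabolic subalgebras. The proof below uses neither the classification of
simple Lie algebras nor any value of $r_G$. For tempered $\sigma$ and regular
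highest weight there is an earlier vanishing theorem of Li and Schwermer
\cite[Theorem 4.5]{LSc}.

(b) Like \cite{LS}, we start from the standard computation of the cohomology
of an induced representation (cf.\ \cite[III.3.3]{BW}) and the theorems of
Kostant and Vogan--Zuckerman. The use of dominance to compare $\alpha$ with
$\theta\alpha$ is taken from \cite[Lemma 5.6]{LS}. Lemma \ref{borel} is a known
fact about closed orbits on flag varieties (cf.\ \cite{Ma,Sp}). The argument
with simple roots in Lemma \ref{glue} is akin to the one showing that Kostant's
highest weights inherit regularity (cf.\ \cite{Sc}). What we add is the use of
\eqref{defd} for parabolic subalgebras that are not $\theta$-stable.
\end{remarks}

\subsection{Cohomologies of congruence groups}\label{introglobal}

Suppose now that $G=\mathsf G(\R)$ for a connected reductive group $\mathsf G$
over $\Q$, and write $\A=\R\times\A_f$ for the adeles. Let
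$\Gamma\subset\mathsf G(\Q)$ be a congruence subgroup: it contains
$\mathsf G(\Q)\cap K_f$ with finite index for some open compact subgroup $K_f$
of $\mathsf G(\A_f)$. We have $G=A_{\mathsf G}\times\oG$. Here $A_{\mathsf G}$
is the identity component of the real points of the maximal $\Q$-split central
torus, and $\oG$ is the common kernel of the absolute values of the rational
characters. The group $\oG$ contains $\Gamma$ and every maximal compact
subgroup $K$ of $G$.

Let $I^i$ be the space of complex $i$-forms on $X:=\oG/K$ that are invariant
under $(\oG)^0$. These forms are closed, and $I^i=\oH^i_\ct((\oG)^0;\C)$. Since
the $\Gamma$-invariant $F$-valued forms on $X$ compute $\oH^*(\Gamma;F)$, we get
a map
\begin{equation}\label{map}
  (F\otimes I^i)^\Gamma\longrightarrow\oH^i(\Gamma;F).
\end{equation}
On the subspace $F^\Gamma\otimes(I^i)^{\oG}$ it is the restriction map
\begin{equation}\label{mapLS}
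  F^\Gamma\otimes\oH^i_\ct(\oG;\C)\longrightarrow\oH^i(\Gamma;F).
\end{equation}

\begin{thm}\label{global}
The map \eqref{map} is bijective for all $i<r_G$. In particular,
\eqref{mapLS} is bijective for $i<r_G$ whenever $\oG$ acts trivially on $I^i$,
for instance when $G$ is connected.
\end{thm}

This is \cite[Theorem 1.8]{LS}, except that bijectivity is asserted there for
\eqref{mapLS} without any condition. By Theorem \ref{global}, that assertion
holds exactly when the sources of \eqref{map} and \eqref{mapLS} coincide. So we
recover it in every case in which it is true. The next example shows that the
correction is necessary.

\begin{example}
Take $\mathsf G=\mathrm{GSp}_{2n}$ with $n\geq3$,
$\Gamma=\mathrm{Sp}_{2n}(\Z)$ and $F=\C$. Then $r_G=n$
\cite[Table 8.2]{VZ}, and $I^2$ is spanned by the K\"ahler form of the Siegel
space. Thus $\oH^2(\Gamma;\C)=\C$. Elements of similitude $-1$ act
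antiholomorphically on $X$ and negate this form, so $\oH^2_\ct(\oG;\C)=0$.
\end{example}

\begin{remarks}
(a) Results of this kind, in a smaller range, go back to Borel \cite{Bo}. We
pass from Theorem \ref{local} to Theorem \ref{global} by the same method as
\cite{LS}, which rests on the work of Franke \cite{Fr}. Grobner \cite{Gr} had
earlier applied Franke's filtration to automorphic cohomology in low degrees.

(b) Bader and Sauer \cite[Theorem C]{BS} use geometric group theory to treat
irreducible lattices in connected semisimple groups, with unitary
coefficients, in degrees below the real rank. That range can be smaller than
ours: for $\mathrm{Sp}(p,q)$ with $p>q$, the rank is $q$ and $r_G=2q$.
\end{remarks}

\section{Preliminaries}

\subsection{Relative Lie algebra cohomologies}

Let $G$ be any real reductive group and $K$ a maximal compact subgroup. Fix an
involution $\theta$ of $\fg$ with fixed algebra $\fk$ which restricts to a
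Cartan involution of $[\fg,\fg]$, and let $\fs$ be its $(-1)$-eigenspace. For a
smooth representation $V$, van Est's theorem (see \cite[Chapter IX]{BW}) gives
\[
  \oH^i_\ct(G;V)=\oH^i(\fg,K;V)=\oH^i(\fg,\fk;V)^{K/K^0}.
\]
This holds for every Lie group with finitely many components, in particular
for $P$. In the other direction,
\begin{equation}\label{components}
  \oH^i(\fg,\fk;V)=\oH^i_\ct(G;\C[G/G^0]\otimes V).
\end{equation}
We pass freely to smooth or $K$-finite vectors. We also use Shapiro's lemma,
Wigner's lemma, the K\"unneth formula and the Hochschild--Serre spectral
sequence, all of which are in \cite[Chapters I and IX]{BW}.

\subsection{The theorems of Vogan--Zuckerman and Kostant}

If $\fg$ is semisimple, a parabolic subalgebra $\fq\subset\fg_\C$ is the sum of
the nonnegative eigenspaces of $\operatorname{ad}x$ for some
$x\in\sqrt{-1}\,\fk\oplus\fs$, and the set of such $x$ is convex. When
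$\theta\fq=\fq$ we may therefore take $x\in\sqrt{-1}\,\fk$, as is required in
\cite{VZ}. In that case $d(\fq)=\dim(\fu\cap\fs_\C)$, where $\fu$ is the
nilpotent radical of $\fq$.

\begin{thm}[{\cite[Theorems 5.5 and 5.6]{VZ}, \cite{Vo}}]\label{vz}
Let $G$ be connected and semisimple, with finite center.

\textup{(a)} For every $\theta$-stable parabolic subalgebra $\fq\subset\fg_\C$
there is an irreducible unitary representation $\pi$ such that
$\oH^i(\fg,\fk;\pi)$ is nonzero for $i=d(\fq)$ and zero for $i<d(\fq)$.

\textup{(b)} Suppose that $\oH^i(\fg,\fk;E\otimes\pi)\neq0$, with $E$
irreducible and finite-dimensional and $\pi$ irreducible and unitary. Then there
are a $\theta$-stable parabolic subalgebra $\fq\subset\fg_\C$ with
$d(\fq)\leq i$, and a $\fq$-stable line in $E$ that is annihilated by
$\fq\cap\fs_\C$.
\end{thm}

In \cite{VZ}, part (b) says that $E/\fu E$ is a unitary character of the Levi
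subgroup. We have passed to the opposite parabolic subalgebra, and used that
elements of $\fs$ have real eigenvalues on $E$.

\begin{thm}[{\cite[Theorem 5.14]{Ko}}]\label{kostant}
Let $F$ be a completely reducible finite-dimensional $\fg$-module. Then
$\oH^j(\fn_\C;F)$ is a completely reducible $\fl$-module. Choose a Cartan
subalgebra of $\fl$ and a positive system $\Delta^+_{\fl}$ for $\fl_\C$, and let
$\rho_{\fl}$ and $\rho_{\fn}$ be the half sums of $\Delta^+_{\fl}$ and
$\Delta(\fn)$. If $\mu$ is the highest weight of a constituent of
$\oH^j(\fn_\C;F)$, then $\lambda:=\mu+\rho_{\fl}+\rho_{\fn}$ takes nonzero
integer values on all coroots of $\fg_\C$, and
\[
  j=\sharp\{\alpha\in\Delta(\fn):\la\lambda,\alpha^\vee\ra<0\}.
\]
\end{thm}

\subsection{Automorphic forms}\label{secfranke}

In the setting of Section \ref{introglobal}, let $J$ be the annihilator of the
dual of $F$ in the center of the enveloping algebra of $\og_\C$. Consider the
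spaces
\[
  \CA^2\subset\CA\subset\CC .
\]
Here $\CC$ consists of the smooth $K$-finite functions on
$\mathsf G(\Q)A_{\mathsf G}\backslash\mathsf G(\A)$ that are fixed by some open
subgroup of $\mathsf G(\A_f)$. The subspace $\CA$ consists of the automorphic
forms killed by a power of $J$, and $\CA^2$ of the square integrable ones among
them. For a rational parabolic subgroup $\mathsf P$ with Levi quotient
$\mathsf L$, let $\fa_{\mathsf P}^{\mathsf G}$ be the Lie algebra of
$A_{\mathsf L}/A_{\mathsf G}$. Through the usual homomorphism
$\mathsf L(\A)\to\fa_{\mathsf P}^{\mathsf G}$, a complex linear form $\xi$ on
$\fa_{\mathsf P}^{\mathsf G}$ defines a character $e^\xi$ of $\mathsf L(\A)$,
and $\mathsf L(\A)$ acts by translations on the polynomial functions
$\C[\fa_{\mathsf P}^{\mathsf G}]$.

\begin{thm}[{\cite[Theorems 18 and 14]{Fr}}]\label{franke}
\textup{(a)} The inclusion $\CA\subset\CC$ induces an isomorphism on
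$\oH^*(\og,\fk;F\otimes\,\cdot\,)$.

\textup{(b)} The $(\og,K)$-module $\CA/\CA^2$ has a finite filtration in which
each graded piece is a direct summand of a direct sum of modules
\begin{equation}\label{piece}
  \Ind_{\mathsf P(\A)}^{\mathsf G(\A)}
  \bigl(\pi\otimes e^\xi\otimes\C[\fa_{\mathsf P}^{\mathsf G}]\bigr).
\end{equation}
Here $\mathsf P\neq\mathsf G$, $\pi$ is an irreducible subrepresentation of
$L^2(\mathsf L(\Q)A_{\mathsf L}\backslash\mathsf L(\A))$, and
$\operatorname{Re}\xi$ lies in the closed positive chamber of $\mathsf P$.
\end{thm}

Franke describes the graded pieces of $\CA$ as colimits over groupoids with
finite automorphism groups, and such a colimit is a direct summand of the
direct sum of its terms. The terms with $\mathsf P=\mathsf G$ make up $\CA^2$,
which is a direct summand of the smallest step of his filtration. This gives
the formulation in (b).

\section{Low degree cohomologies of congruence groups}

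In this section we deduce Theorem \ref{global} from Theorem \ref{local}.
Sections \ref{secpar} and \ref{secproof} do not depend on it.

\subsection{Reduction to square integrable forms}

For a $(\og,K)$-module $V$, abbreviate
$\oH^i(V):=\oH^i(\og,\fk;F\otimes V)$. Call $V$ \emph{negligible} if
$\oH^i(V)=0$ for all $i<r_G$. This property passes to direct sums, direct
summands, extensions and increasing unions. We have $r_{\oG}=r_G$ by the
K\"unneth formula. Hence, by \eqref{components}, the infinite-dimensional
irreducible unitary representations of $\oG$ are negligible, and so are the
induced representations of $\oG$ in Theorem \ref{local}.

\begin{lem}\label{square}
The map $\oH^i(\CA^2)\to\oH^i(\CC)$ is bijective for $i<r_G$.
\end{lem}

\begin{proof}
Filter \eqref{piece} by the degree of the polynomials. As a $(\og,K)$-module,
each graded piece is a direct sum of copies of
$\Ind_{P\cap\oG}^{\oG}(\nu\otimes\sigma)$, where $P=\mathsf P(\R)$,
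$\nu=e^{\operatorname{Re}\xi}$, and
$\sigma=\pi_\infty\otimes e^{\sqrt{-1}\operatorname{Im}\xi}$ is unitary. The
Killing form identifies $\nu$ with a central element of $\fl$ whose eigenvalues
on $\fn$ are nonnegative, so $\nu$ is dominant. Thus \eqref{piece} is
negligible, and by Theorem \ref{franke}(b) so is $\CA/\CA^2$. The long exact
sequence and Theorem \ref{franke}(a) finish the proof.
\end{proof}

\subsection{A proof of Theorem \ref{global}}

The intersection of the finitely many $\Gamma$-conjugates of $K_f$ defines a
normal subgroup of finite index in $\Gamma$. The map \eqref{map} for $\Gamma$
is obtained from the one for this subgroup by taking invariants under a finite
group. So we may assume that $\Gamma=\mathsf G(\Q)\cap K_f$.

Then $\Gamma\backslash\oG$ is an open and closed orbit in
$\mathsf G(\Q)A_{\mathsf G}\backslash\mathsf G(\A)/K_f$. The $K_f$-invariant
functions supported on it form compatible direct summands
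$\CA^2_\Gamma\subset\CC_\Gamma$ of $\CA^2\subset\CC$. Hence
$\oH^i(\CA^2_\Gamma)=\oH^i(\CC_\Gamma)$ for $i<r_G$, by Lemma \ref{square}. For
$i=0$ this reads
\[
  W:=(F\otimes\CA^2_\Gamma)^{\og}=(F\otimes\CC_\Gamma)^{\og}.
\]

The module $\CA^2_\Gamma$ is a direct sum of irreducible unitary modules $V$.
The infinite-dimensional ones are negligible. If $V$ is finite-dimensional,
then $F\otimes V$ is a completely reducible $\og$-module, and by Wigner's lemma
only its $\og$-invariants contribute to cohomology. After taking
$K/K^0$-invariants, we conclude that
\begin{equation}\label{last}
  \oH^i(\og,K;W)\longrightarrow\oH^i(\og,K;F\otimes\CC_\Gamma)
\end{equation}
is bijective for $i<r_G$.

The complex on the right is that of the $\Gamma$-invariant $F$-valued forms on
$X$ \cite[VII.2]{BW}: a form $\omega$ corresponds to the cochain sending
$Y\in\wedge^i(\og/\fk)$ to the function $g\mapsto g^{-1}\omega(g_*Y)$. This
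cochain has values in $W$ exactly when every function $g\mapsto\omega(g_*Y)$ is
locally constant, that is, when $\omega\in(F\otimes I^i)^\Gamma$. All such forms
are closed. Therefore \eqref{last} is the map \eqref{map}. \qed

\section{A result on parabolic subalgebras}\label{secpar}

From now on $G$ is an arbitrary real reductive group.

\begin{prp}\label{bound}
If $\fq$ is a parabolic subalgebra of $\fg_\C$ with $d(\fq)>0$, then
$d(\fq)\geq r_G$.
\end{prp}

We need the following standard fact.

\begin{lem}\label{borel}
Assume that $\fg$ is semisimple. A Borel subalgebra $\fb$ of $\fg_\C$ that
contains a Borel subalgebra $\fb_K$ of $\fk_\C$ is $\theta$-stable.
\end{lem}

\begin{proof}
Let $\ft$ be a Cartan subalgebra of $\fk$ contained in $\fb_K$. Its centralizer
in $\fg_\C$ is a $\theta$-stable Cartan subalgebra
\cite[Proposition 6.60]{Kn}. This is the only Cartan subalgebra containing
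$\ft$, so it lies in $\fb$, and none of its roots vanishes on $\ft$.

Suppose that $\alpha$ is a root of $\fb$ and $\theta\alpha$ is not. Choose root
vectors $X_{\pm\alpha}$. Then $X_\alpha+\theta X_\alpha$ and
$X_{-\alpha}+\theta X_{-\alpha}$ are root vectors of $\fk_\C$ for the opposite
roots $\pm\alpha|_{\ft}$, so one of them lies in $\fb_K$. But neither lies in
$\fb$, since they have nonzero components of weight $\theta\alpha$ and
$-\alpha$, respectively. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
First let $G$ be connected and semisimple. Consider the set
\[
  Y:=\{\fq':\ \fq'\text{ is conjugate to }\fq\text{ under }
  \operatorname{Int}(\fg_\C),\ \ d(\fq')\leq d(\fq)\}.
\]
Since $\dim(\fq'\cap\fs_\C)$ is upper semicontinuous, $Y$ is a nonempty closed
subvariety of a partial flag variety. It is stable under the connected
algebraic subgroup of $\operatorname{Int}(\fg_\C)$ with Lie algebra $\fk_\C$.
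By Borel's fixed point theorem, some $\fq'\in Y$ is normalized by a Borel
subalgebra $\fb_K$ of $\fk_\C$, and hence contains it.

Enlarge $\fb_K$ to a maximal solvable subalgebra $\fb$ of $\fq'$. This is a
Borel subalgebra of $\fg_\C$, and it is $\theta$-stable by Lemma \ref{borel}.
So $\fq'':=\fq'\cap\theta\fq'$ contains $\fb$, and is a $\theta$-stable
parabolic subalgebra. As $\theta=-1$ on $\fs_\C$, we have
$\fq''\cap\fs_\C=\fq'\cap\fs_\C$. Moreover $d(\fq')>0$. Otherwise $\fq'$ would
contain the ideal $\fs_\C+[\fs_\C,\fs_\C]$, and so would its conjugate $\fq$.
Thus
\[
  0<d(\fq'')=d(\fq')\leq d(\fq).
\]
Theorem \ref{vz}(a) provides an irreducible unitary representation $\pi$ with
nonzero cohomology in degree $d(\fq'')$ and none in degree $0$. It is
nontrivial, hence infinite-dimensional by Wigner's lemma. So
$r_G\leq d(\fq'')\leq d(\fq)$.

For general $G$, apply this construction to the adjoint group of $G^0$;
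dividing by the center of $\fg$ does not change $d(\fq)$. Pull $\pi$ back to
$G^0$ and induce it to $G$. The result is a finite sum of infinite-dimensional
irreducible unitary representations. By the K\"unneth formula and Shapiro's
lemma, it still has nonzero cohomology in degree $d(\fq'')$.
\end{proof}

\section{A proof of Theorem \ref{local}}\label{secproof}

Assume that $\oH^k_\ct(G;F\otimes\Ind_P^G(\nu\otimes\sigma))\neq0$. By
Proposition \ref{bound}, it suffices to find a parabolic subalgebra
$\fq\subset\fg_\C$ with $0<d(\fq)\leq k$.

\subsection{Passage to the Levi factor}

Take $\fl=\fp\cap\theta\fp$, and write $\fl=\fz\oplus\fm$, where $\fz$ is the
center and $\fm=[\fl,\fl]$. Shapiro's lemma and van Est's theorem give
\[
  \oH^k(\fp,\fk\cap\fl;F\otimes\rho_{\fn}\otimes\nu\otimes\sigma)\neq0,
\]
where $\rho_{\fn}$ is regarded as a character of $\fp$. The restrictions of $F$
to $\fg$ and of $\sigma$ to $L^0$ are finite sums of irreducibles. Apply the
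Hochschild--Serre spectral sequence for the ideal $\fn$, and then the K\"unneth
formula for $\fz\oplus\fm$. We obtain integers $i,j\geq0$ with $i+j\leq k$, an
irreducible $\fl$-submodule $E\subset\oH^j(\fn_\C;F)$, and an irreducible
constituent $\sigma_0$ of $\sigma|_{L^0}$, such that
\begin{gather}
  \fz\text{ acts trivially on }E\otimes\rho_{\fn}\otimes\nu\otimes\sigma_0,
  \label{center}\\
  \oH^i(\fm,\fk\cap\fm;E\otimes\sigma_0)\neq0.\label{derived}
\end{gather}

Apply Theorem \ref{vz}(b) to \eqref{derived}, and add $\fz_\C$ to the resulting
subalgebra of $\fm_\C$. This gives a $\theta$-stable parabolic subalgebra
$\fq_L\subset\fl_\C$ with
\begin{equation}\label{codimL}
  \dim\bigl((\fl\cap\fs)_\C/(\fq_L\cap\fs_\C)\bigr)\leq i,
\end{equation}
and a $\fq_L$-stable line in $E$ annihilated by $\fq_L\cap(\fm\cap\fs)_\C$.

The subalgebra $\fq_L$ is defined by some $x\in\sqrt{-1}\,\ft$, where $\ft$ is
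a Cartan subalgebra of $\fk\cap\fm$. The centralizer $\fh$ of $\ft$ in $\fl$ is
a $\theta$-stable Cartan subalgebra of $\fl$, and so of $\fg$. A generic element
of $\sqrt{-1}\,\ft$ near $x$ defines a $\theta$-stable positive system
$\Delta^+_{\fl}$ consisting of roots of $\fq_L$. Our line is then the highest
weight line of $E$. Let $\mu$ be its weight, and put
\[
  \lambda:=\mu+\rho_{\fl}+\rho_{\fn}.
\]
By Theorem \ref{kostant}, $\lambda$ is regular and integral. The roots
$\alpha$ with $\la\lambda,\alpha^\vee\ra>0$ therefore define a Borel subalgebra
$\fb\supset\fh_\C$ of $\fg_\C$, and the same theorem gives
\begin{equation}\label{codimN}
  \dim\bigl(\fn_\C/(\fb\cap\fn_\C)\bigr)=j.
\end{equation}

\subsection{The parabolic subalgebra}

\begin{lem}\label{glue}
The subspace $\fq:=\fb+\fq_L$ is a parabolic subalgebra of $\fg_\C$.
\end{lem}

\begin{proof}
For a simple root $\beta$ of $\Delta^+_{\fl}$ we have
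$\la\lambda,\beta^\vee\ra=\la\mu,\beta^\vee\ra+1>0$. So $\Delta^+_{\fl}$
consists of roots of $\fb$. Let $S$ be the set of those simple roots $\beta$
for which $-\beta$ is also a root of $\fq_L$. Since $\mu$ extends to a
character of $\fq_L$, every $\beta\in S$ satisfies $\la\mu,\beta^\vee\ra=0$,
that is, $\la\lambda,\beta^\vee\ra=1$. As $\lambda$ is at least $1$ on every
positive coroot of $\fb$, the coroot $\beta^\vee$ is not a sum of two of them.
Hence $S$ consists of simple roots of $\fb$, and $\fb+\fq_L$ is the standard
parabolic subalgebra attached to $S$.
\end{proof}

\begin{lem}\label{theta}
We have $\theta(\fb\cap\fn_\C)\subset\fb$.
\end{lem}

\begin{proof}
By \eqref{center} and the unitarity of $\sigma_0$, the functional
$\lambda+\nu$ is purely imaginary on $\fz$. It vanishes on
$\fh\cap\fm\cap\fs$. Indeed, $\mu$ does so by the choice of the line,
$\rho_{\fl}$ does so because it is $\theta$-invariant, and $\rho_{\fn}$ and
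$\nu$ vanish on $\fm$. Thus $\lambda+\nu$ is purely imaginary on $\fh\cap\fs$.

For a root $\alpha$, the element $\alpha^\vee-\theta\alpha^\vee$ lies in
$\fh\cap\fs$, and both $\lambda$ and $\nu$ are real on it. So it is annihilated
by $\lambda+\nu$. A positive character is trivial on compact subgroups, whence
$\nu\circ\theta=-\nu$. It follows that
\[
  \la\lambda,\theta\alpha^\vee\ra
  =\la\lambda,\alpha^\vee\ra+2\la\nu,\alpha^\vee\ra .
\]
If $\alpha$ is a root of $\fb\cap\fn_\C$, the right side is positive because
$\nu$ is dominant.
\end{proof}

It remains to estimate $d(\fq)$. From $\fg=\theta\fn\oplus\fl\oplus\fn$ we get
\[
  \fs_\C=(\fl\cap\fs)_\C\oplus(1-\theta)\fn_\C,
\]
while Lemma \ref{theta} shows that
\[
  \fq\cap\fs_\C\supset(\fq_L\cap\fs_\C)\oplus(1-\theta)(\fb\cap\fn_\C).
\]
By \eqref{codimL} and \eqref{codimN}, we obtain $d(\fq)\leq i+j\leq k$.

Finally, $\fn\neq0$ since $P\neq G$. So there is a root
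$\gamma\in\pm\Delta(\fn)$ with $\la\lambda,\gamma^\vee\ra<0$. It is not a root
of $\fq$, and $\theta\gamma\neq\gamma$ because $\theta$ exchanges $\Delta(\fn)$
and $-\Delta(\fn)$. For a root vector $X_\gamma$, the element
$X_\gamma-\theta X_\gamma$ of $\fs_\C$ is therefore not in $\fq$. Hence
$d(\fq)>0$, and Proposition \ref{bound} yields
\[
  r_G\leq d(\fq)\leq k .
\]
Theorem \ref{local} is proved. \qed

\end{document}
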